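\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Bellissard proved that the gap edges of a magnetic operator on $\Z^2$ are Lipschitz functions of a constant field. We determine what becomes of this theorem on other finitely generated groups. For a periodic field on an amenable group, it holds if and only if the field comes from the symplectic form of a Hilbert space on which the group acts. For polycyclic groups and groups of polynomial growth we find the exact order of the modulus of continuity. In the second case it is $\delta^{\min\{1,2/s\}}$, where the integer $s$ is read off from the central extension defined by the field. In particular, Lipschitz continuity fails on the Heisenberg group. A corresponding characterization of H\"older continuity holds for non-periodic fields on all groups of finite Assouad--Nagata dimension.

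The same method gives the optimal H\"older exponent, as a function of the frequency, for the spectral edges of Schr\"odinger operators with polynomial phases. For the skew-shift with a smooth potential it is $2/3$.
\end{abstract}

\title[Sharp continuity of spectral edges]{Sharp Continuity of Spectral Edges for Magnetic Operators on Groups and for Skew-Shift Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A change of the magnetic field is a singular perturbation. The vector potential grows at infinity, so that operators with nearby fields are far apart in norm. Their spectra are nevertheless close. For Harper's operator on $\Z^2$, a change of the flux by $\delta$ moves the spectrum by $O(\delta^{1/2})$ \cite{AMS}, and by a theorem of Bellissard \cite{Bel} it moves the edges of an open gap only by $O(\delta)$. In this paper we find out how much of this depends on the lattice being Euclidean.

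Let $\Gamma$ be an infinite group with a finite symmetric generating set $S\not\ni e$ and the word metric $d(x,y)=|x^{-1}y|$. A \emph{vector potential} is an antisymmetric function $a:\Gamma\times\Gamma\to\R$, and its \emph{field} is
\[
B(x,y,z)=a(x,y)+a(y,z)+a(z,x).
\]
The field is \emph{periodic} if $B(gx,gy,gz)=B(x,y,z)$ for all $g\in\Gamma$. For a path $\gamma=(x_0,\dots,x_\ell)$ in the Cayley graph put $a(\gamma)=\sum_k a(x_{k-1},x_k)$. If $\gamma$ is closed, this number is its \emph{flux}. We assume throughout that $B$ is bounded on every set of triangles of bounded diameter, as it is in the periodic case. To avoid trivialities we also assume that some closed path has non-zero flux.

For $r\ge1$ let $\cB_r$ be the class of self-adjoint operators $H$ on $\ell^2(\Gamma;\C^q)$, with $q$ arbitrary, such that $\|H(x,y)\|\le1$ for all $x,y$ and $H(x,y)=0$ for $d(x,y)>r$. No invariance of $H$ is required. The associated magnetic operators are given by
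\[
H_t(x,y)=e^{ita(x,y)}H(x,y),\qquad t\in\R .
\]
Write $\sigma_-(A)$ and $\sigma_+(A)$ for the bottom and the top of the spectrum of $A$. The quantity that we wish to compute is
\[
\omega_r(\delta)=\sup\big\{|\sigma_\pm(H_t)-\sigma_\pm(H_{t'})|:\ H\in\cB_r,\ |t-t'|\le\delta\big\},\qquad 0<\delta\le1 .
\]
It controls the edges of all gaps, see Theorem~\ref{thm:gaps}. For which groups and fields is $\omega_r(\delta)=O(\delta)$, and what is the true order when this fails?

The Lipschitz estimates in the literature concern Euclidean geometry. Kotani \cite{Kot} extended Bellissard's theorem to crystal lattices, Cornean \cite{Cor} to non-periodic coefficients, and Gr\"ochenig, Romero and Speckbacher \cite{GRS} to dilations of non-periodic Weyl symbols. For bounded non-constant fields, Nenciu \cite{Nen} proved the bound $\delta\log(1/\delta)$; see also \cite{CP}. On non-abelian groups, Beckus and Takase \cite{BT} estimated the Hausdorff distance between the spectra of dynamically defined operators. Their estimates do not improve at the edges of open gaps, and a Lipschitz estimate for such edges beyond the rotation algebra is named as a goal in \cite{Bec}. To our knowledge, neither a criterion for Lipschitz continuity nor the optimal exponent has been available for non-abelian nilpotent groups.

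\subsection{Results}
A periodic field defines a $2$-cocycle $c(g,h)=B(e,g,gh)$. Conversely, every class in $H^2(\Gamma,\R)$ contains a cocycle with $c(e,g)=c(g,g^{-1})=0$, and this cocycle arises from $a(x,y)=c(x,x^{-1}y)$. We call the field \emph{Hilbertian} if there are a unitary representation $\pi$ of $\Gamma$, a map $b$ into its Hilbert space with $b(gh)=b(g)+\pi(g)b(h)$, and a function $u:\Gamma\to\R$, such that
\begin{equation}\label{eq:hilb}
c(g,h)=\im\ip{b(h)}{b(g^{-1})}+u(g)+u(h)-u(gh).
\end{equation}
Here $b$ is an orbit of an affine isometric action, and the first term is proportional to the symplectic area of the triangle $b(e),b(g),b(gh)$. A constant field on $\Z^2\subset\C$ is the basic example. Finally, let
\[
\Delta_tf(x)=\sum_{g\in S}\big(f(x)-e^{ita(x,xg)}f(xg)\big),\qquad \lambda(t)=\sigma_-(\Delta_t),
\]
be the magnetic Laplacian and the bottom of its spectrum. Our first result says that this single edge is the worst one, and decides when Bellissard's theorem holds.

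\begin{theorem}\label{thm:amen}
Let $\Gamma$ be amenable and $B$ periodic. Then, for every $r\ge1$,
\begin{equation}\label{eq:amen}
\omega_r(\delta)\asymp\delta+\sup_{|t|\le\delta}\lambda(t).
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $\omega_r(\delta)=O(\delta)$ for every $r\ge1$;
\item[(ii)] $\liminf_{t\downarrow0}\lambda(t)/t<\infty$;
\item[(iii)] the field is Hilbertian.
\end{itemize}
\end{theorem}

For many groups the right-hand side of \eqref{eq:amen} can be computed. Let
\begin{align*}
D(n)&=\sup\{|a(\gamma)|:\ \gamma\text{ closed, of length at most }n\},\\
R(\delta)&=\min\{n:\ D(n)>1/\delta\}.
\end{align*}
Thus $R(\delta)$ is the magnetic length of the field $\delta B$. A periodic field also defines the central extension $\widetilde\Gamma=\R\times\Gamma$ with the product
\[
(z,g)(z',h)=(z+z'+c(g,h),gh).
\]
If $\Gamma$ has polynomial growth, it contains a nilpotent subgroup $\Gamma_0$ of finite index \cite{Gro}. Let $\widetilde\Gamma_0=\widetilde\Gamma_0^{(1)}\supset\widetilde\Gamma_0^{(2)}\supset\cdots$ be the lower central series of its preimage. The \emph{degree} of the field is the largest $s$ for which $\widetilde\Gamma_0^{(s)}\cap\R\neq\{0\}$.

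\begin{theorem}\label{thm:poly}
Let $\Gamma$ be polycyclic or of polynomial growth, and let $B$ be periodic. Then, for every $r\ge1$,
\begin{equation}\label{eq:poly}
\omega_r(\delta)\asymp\delta+R(\delta)^{-2}.
\end{equation}
In particular, $\omega_r(\delta)=O(\delta)$ if and only if $D(n)=O(n^2)$. If $\Gamma$ has polynomial growth and the field has degree $s$, then
\[
\omega_r(\delta)\asymp\delta^{\min\{1,2/s\}},
\]
and for $s\ge2$ also $\lambda(t)\asymp|t|^{2/s}$ as $t\to0$.
\end{theorem}

On an abelian group $s\le2$, which is the setting of \cite{Bel,Kot}. Every larger degree occurs. Indeed, the group $\Z^s\rtimes\Z$ defined by a unipotent Jordan block is a central extension of $\Gamma=\Z^{s-1}\rtimes\Z$, and the corresponding field has degree $s$. For $s=3$ we obtain a periodic field on the Heisenberg group whose exponent is exactly $2/3$. In Section~\ref{sec:ex} we give a polycyclic example with $\omega_r(\delta)\asymp(\log(2/\delta))^{-2}$. We also show there that quadratic flux growth does not imply Lipschitz continuity on general amenable groups.

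Away from quadratic flux growth, neither amenability nor periodicity is needed. Recall that $\Gamma$ has \emph{finite Assouad--Nagata dimension} if there are $m_0,c_0>0$ with the following property: for each $n\ge1$ the group has a cover by sets of diameter at most $n$, such that each point lies in at most $m_0$ of the sets and each ball of radius $c_0n$ lies in one of them. Examples are polycyclic groups, cocompact lattices in connected Lie groups, free groups, and finite products of these \cite{HP,LS}.

\begin{theorem}\label{thm:nagata}
Let $\Gamma$ have finite Assouad--Nagata dimension, and let $r\ge1$. The field need not be periodic.
\begin{itemize}
\item[(i)] For real $s>2$, we have $\omega_r(\delta)=O(\delta^{2/s})$ if and only if $D(n)=O(n^s)$.
\item[(ii)] If $D(n)=O(n^s)$ for some $s<2$, then $\omega_r(\delta)=O(\delta)$.
\end{itemize}
\end{theorem}

On a finitely presented group, $D$ is at most a constant times the Dehn function. Hence the exponent $2/3$ holds for all fields on the Heisenberg group, periodic or not, and no logarithm is lost.

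These results carry over to the interior of the spectrum.

\begin{theorem}\label{thm:gaps}
For every $\Gamma$, $a$ and $r$ there is a constant $C$ with the following property. Let $H\in\cB_r$, $|t-t'|\le\delta\le1$, and $\eta=C\omega_{2r}(\delta)$. Then the Hausdorff distance between $\sigma(H_t)$ and $\sigma(H_{t'})$ is at most $\sqrt\eta$. If $(E_-,E_+)$ is a gap of $\sigma(H_t)$ of finite length $L>\sqrt{8\eta}$, then $\sigma(H_{t'})$ has a gap $(E'_-,E'_+)$ with
\[
|E_\pm-E'_\pm|\le2\eta/L .
\]
\end{theorem}

Bounded gaps are in general no better than extreme values: the top of $\sigma(H_t)$ becomes the edge of a bounded gap that never closes when a large constant is added as a direct summand.

\subsection{Polynomial phases}
Fix an integer $m\ge1$ and $v:\R/\Z\to\R$. For a real polynomial $P$ consider the operator
\[
H_P\,\xi(n)=\xi(n+1)+\xi(n-1)+v(P(n))\,\xi(n)
\]
on $\ell^2(\Z)$. Let $\Sigma(\alpha)$ be the closure of the union of the spectra $\sigma(H_P)$ over all $P(n)=\alpha n^m+(\text{terms of lower degree})$. For $m=1$ these are quasi-periodic operators, and for $m=2$ they are the skew-shift operators. We write $C^\kappa=C^{0,\kappa}$ for $0<\kappa\le1$ and $C^\kappa=C^{1,\kappa-1}$ for $1<\kappa\le2$.

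\begin{theorem}\label{thm:skew}
Let $v\in C^\kappa$ with $0<\kappa\le2$, and put $p=2\kappa/(2+m\kappa)$. There is a constant $C$ such that, for $|\alpha-\alpha'|\le1$ and $\eta=C|\alpha-\alpha'|^p$, the following hold.
\begin{itemize}
\item[(i)] The maxima of $\Sigma(\alpha)$ and $\Sigma(\alpha')$ differ by at most $\eta$, and so do the minima.
\item[(ii)] For each gap of $\Sigma(\alpha)$ of finite length $L>\sqrt{8\eta}$, there is a gap of $\Sigma(\alpha')$ whose edges differ from its edges by at most $2\eta/L$.
\end{itemize}
The exponent in {\rm(i)} is optimal for all $m$ and $\kappa$. For $v(x)=-|\sin\pi x|^\kappa$,
\begin{equation}\label{eq:sharp}
\max\Sigma(0)-\max\Sigma(\alpha)\asymp|\alpha|^p\qquad(\alpha\to0).
\end{equation}
\end{theorem}

The edges are thus Lipschitz for the whole class only if $m=1$ and $\kappa=2$. For the skew-shift with a cosine potential the exponent is $2/3$. It is also $2/3$ for quasi-periodic operators with Lipschitz potentials, so the hypotheses of \cite{BT} do not by themselves imply Lipschitz continuity of spectral edges.

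\subsection{Methods}
To compare two fields, we adjoin an auxiliary system that carries their difference and compress to one state of that system. This device is Bellissard's \cite{Bel}. Its realization by a unitary equivalence, which dispenses with periodic coefficients, is used in \cite{GRS}, and related positive definite weights appear in \cite{Cor,CP}. For a constant Euclidean field the auxiliary state is a Gaussian.

A general group has no Gaussian. A state that is invariant up to $\varepsilon$ causes an error of order $\varepsilon$, because it may carry a current, whereas we need $\varepsilon^2$. We remove the current in two ways. For a periodic field we show that it is within $O(\varepsilon^2)$ of a homomorphism $\Gamma\to\R$, which can be gauged away (Lemma~\ref{lem:current}). Otherwise we cancel it one dyadic scale at a time (Lemma~\ref{lem:scales}); an induction on scales also underlies \cite{Nen}. The link with geometry is a gauge on balls whose size is bounded in terms of $D$ alone (Lemma~\ref{lem:gauge}).

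The implication (ii)$\Rightarrow$(iii) in Theorem~\ref{thm:amen} uses the rescaling that relates infinitely divisible projective representations to $1$-cocycles \cite{PS}. The passage to gaps follows Beckus and Bellissard \cite{BB}. The scaling $|t|^{2/s}$ is familiar from model problems, namely magnetic fields that vanish on a curve \cite{Mon} and twisted Laplacians of nilpotent coverings near the trivial representation \cite{Kat}. The point here is that it governs every edge of every operator at every flux.

Our bounds are sharp for the worst operator and the worst flux, and a particular edge may be smoother. In the borderline case $D(n)=O(n^2)$ of Theorem~\ref{thm:nagata}, our argument gives only Nenciu's bound $\delta\log(2/\delta)$. We make no claim that this bound is optimal.

\medskip

Section~\ref{sec:tools} collects the tools. Theorems~\ref{thm:amen}--\ref{thm:gaps} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:skew} in Section~\ref{sec:skew}.

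\section{Background and Tools}\label{sec:tools}

\subsection{Notation}
Inner products are linear in the first variable. Implied constants may depend on $\Gamma,S,a$ and $r$, but not on $H,q,t$ or $\delta$. We write $\nu_r$ for the number of points in a ball of radius $r$. By Schur's test, a matrix of range $r$ with entries of norm at most $\eta$ has norm at most $\nu_r\eta$. Note that $H\in\cB_r$ implies $H_t\in\cB_r$, and that $(H_t)_{t'}=H_{t+t'}$. Our standing assumptions give $D(n)<\infty$ and, by repeating a loop, $D(n)\gtrsim n$ for large $n$.

\subsection{Compression}
A \emph{correlation kernel} is a positive semidefinite kernel $K:\Gamma\times\Gamma\to\C$ with $K(x,x)=1$. Correlation kernels are bounded by $1$. They are stable under complex conjugation, convex combinations and pointwise products.

\begin{lemma}\label{lem:comp}
Let $K$ be a correlation kernel with $|K(x,y)-e^{-ita(x,y)}|\le\eta$ for $d(x,y)\le r$. Then, for all $H\in\cB_r$ and $\tau\in\R$,
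\[
|\sigma_\pm(H_{\tau+t})-\sigma_\pm(H_\tau)|\le\nu_r\eta .
\]
\end{lemma}

\begin{proof}
Write $K(x,y)=\ip{\xi_y}{\xi_x}$ with unit vectors $\xi_x$ in a Hilbert space. The map $Vf(x)=f(x)\otimes\xi_x$ is an isometry, and $A=V^*(H_{\tau+t}\otimes I)V$ has the entries $K(x,y)H_{\tau+t}(x,y)$. Hence $\|A-H_\tau\|\le\nu_r\eta$, and
\[
\sigma_+(H_\tau)\le\sigma_+(A)+\nu_r\eta\le\sigma_+(H_{\tau+t})+\nu_r\eta .
\]
Using $\overline K$ exchanges the roles of $H_\tau$ and $H_{\tau+t}$. For $\sigma_-$ replace $H$ by $-H$.
\end{proof}

\subsection{From distances to gaps}
The next lemma is a version of the argument in \cite{BB}.

\begin{lemma}\label{lem:gap}
Let $\Sigma,\Sigma'\subset[-M,M]$ be non-empty compact sets such that
\[
|\dist(E,\Sigma)^2-\dist(E,\Sigma')^2|\le\eta,\qquad |E|\le M .
\]
Then their Hausdorff distance is at most $\sqrt\eta$. If $(E_-,E_+)$ is a gap of $\Sigma$ of finite length $L>\sqrt{8\eta}$, then $\Sigma'$ has a gap $(E_-',E_+')$ with $|E_\pm-E_\pm'|\le2\eta/L$.
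\end{lemma}

\begin{proof}
For the first claim take $E\in\Sigma\cup\Sigma'$. Next put $\varepsilon=2\eta/L<L/4$. The distance from the midpoint of the gap to $\Sigma'$ is at least $(L^2/4-\eta)^{1/2}\ge L/2-\varepsilon$. So $\Sigma'$ misses $(E_-+\varepsilon,E_+-\varepsilon)$. The distance from $E_-+L/4$ to $\Sigma'$ is at most $(L^2/16+\eta)^{1/2}\le L/4+\varepsilon$. Since $E_-+L/2+\varepsilon<E_+-\varepsilon$, the set $\Sigma'$ meets $[E_--\varepsilon,E_-+\varepsilon]$. The other edge is treated in the same way.
\end{proof}

\subsection{Magnetic shifts}
Let $B$ be periodic. The unitary operators
\[
U_t(g)f(x)=e^{ita(x,xg)}f(xg)
\]
on $\ell^2(\Gamma)$ satisfy
\begin{equation}\label{eq:proj}
U_t(g)U_t(h)=e^{itc(g,h)}U_t(gh),\qquad U_t(g)^*=U_t(g^{-1}),
\end{equation}
and
\begin{equation}\label{eq:form}
\ip{\Delta_t\xi}{\xi}=\frac12\sum_{g\in S}\|U_t(g)\xi-\xi\|^2 .
\end{equation}
A word $w=(g_1,\dots,g_n)$ with letters in $S$ describes a path $\gamma_w$ from $e$ to $\bar w=g_1\cdots g_n$. Since
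\begin{equation}\label{eq:ca}
c(x,g)=a(e,x)+a(x,xg)-a(e,xg),
\end{equation}
iteration of \eqref{eq:proj} gives
\begin{equation}\label{eq:word}
U_t(g_1)\cdots U_t(g_n)=e^{it\Phi(w)}U_t(\bar w),\qquad \Phi(w)=a(\gamma_w)-a(e,\bar w).
\end{equation}
The flux of a closed path is a sum of values of $B$, so it is invariant under translations. Hence $D(n)$ is the maximum of $|\Phi(w)|$ over the words of length at most $n$ with $\bar w=e$.

\subsection{Two facts about groups}
We use the following known results.

\begin{theorem}\label{thm:facts}
{\rm(i)} Let $\Gamma$ be polycyclic or of polynomial growth. For each $n\ge1$ there is a unit vector $f\in\ell^2(\Gamma)$, supported in a ball of radius $n$, with $\ip{\Delta_0f}{f}\lesssim n^{-2}$.

{\rm(ii)} Let $G$ be a finitely generated nilpotent group, and $Z$ a non-trivial torsion-free abelian subgroup. Let $s$ be the largest integer for which $Z\cap G^{(s)}$ is non-trivial. Then, for word lengths on $Z$ and $G$ and for large $n$,
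\[
\max\{|z|_Z:\ z\in Z,\ |z|_G\le n\}\asymp n^s .
\]
\end{theorem}

For polycyclic groups, (i) is Tessera's theorem that the $L^2$-isoperimetric profile inside balls is linear \cite{Tes}. For polynomial growth the volume of balls is doubling, and one can normalize $(n-|x|)_+$. Part (ii) is the case of an abelian subgroup in Osin's distortion formula \cite{Osi}.

\section{Proof of the Main Results}\label{sec:proofs}

The lower bounds come from operators supported on one loop. For the upper bounds we construct kernels to which Lemma~\ref{lem:comp} applies.

\subsection{Loops and local gauges}

\begin{lemma}\label{lem:lower}
For every group and field, $\omega_r(\delta)\gtrsim\delta+R(\delta)^{-2}$.
\end{lemma}

\begin{proof}
Let $(x_k)_{k\in\Z/\ell\Z}$ be a closed path with flux $\Phi\ne0$, so that $\ell\ge3$. The vectors $\zeta_k=\delta_{x_k}\otimes e_k$ are orthonormal in $\ell^2(\Gamma;\C^\ell)$. Put $H\zeta_k=\frac12(\zeta_{k-1}+\zeta_{k+1})$, and $H=0$ on their orthogonal complement. Then $H\in\cB_1$. On the span of the $\zeta_k$, the eigenvalues of $H_t$ are $\cos((t\Phi+2\pi j)/\ell)$, $j\in\Z/\ell\Z$. Thus
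\[
\sigma_+(H_t)=\cos(t\Phi/\ell),\qquad |t\Phi|\le\pi .
\]
For a fixed loop this function has non-zero derivative at $t=1/\Phi$, whence $\omega_r(\delta)\gtrsim\delta$. For a loop with $\ell\le R(\delta)$ and $|\Phi|>1/\delta$, comparison of $t=0$ and $t=1/\Phi$ gives $\omega_r(\delta)\ge1-\cos(1/\ell)\gtrsim R(\delta)^{-2}$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $Q$ be a ball of integer radius $n\ge1$. There is $\psi:Q\to\R$ such that, for all adjacent $x,y\in Q$,
\[
|a(x,y)-\psi(y)+\psi(x)|\le D(3n)/n .
\]
\end{lemma}

\begin{proof}
Let $o$ be the centre of $Q$ and $\Lambda=D(3n)/n$. Let $\gamma$ be a closed path in $Q$ of length $\ell$. Run through it $n$ times and cut the result into $\ell$ arcs of length $n$. Join each cutting point to $o$ by a geodesic. This produces $\ell$ closed paths of length at most $3n$ whose fluxes add up to $n\,a(\gamma)$. Therefore $|a(\gamma)|\le\Lambda\ell$.

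Let $\psi(y)$ be the infimum of $a(\gamma)+\Lambda\cdot\mathrm{length}(\gamma)$ over the paths in $Q$ from $o$ to $y$. This expression is non-negative on closed paths, so appending a fixed path from $y$ to $o$ shows that the infimum is finite. For adjacent $x,y$ we have $\psi(y)\le\psi(x)+a(x,y)+\Lambda$. Exchanging $x$ and $y$ completes the proof.
\end{proof}

\subsection{Removal of the current}

\begin{lemma}\label{lem:current}
Let $B$ be periodic. There are constants $C_g$, $g\in\Gamma$, and for each $t\ne0$ a unit vector $\xi\in\ell^2(\Gamma)$, such that
\[
|\ip{U_t(g)\xi}{\xi}-1|\le C_g\,(|t|+\lambda(t)),\qquad g\in\Gamma .
\]
\end{lemma}

\begin{proof}
Put $\varepsilon^2=2(|t|+\lambda(t))$. By \eqref{eq:form} there is a unit vector $\xi_0$ with $\|U_t(g)\xi_0-\xi_0\|\le\varepsilon$ for $g\in S$. Let $\varphi_0(g)=\ip{U_t(g)\xi_0}{\xi_0}$, and define the current $j\in\R^S$ by $j(g)=\im\varphi_0(g)$. For $g\in S$,
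\[
|j(g)|\le\varepsilon,\qquad 0\le1-\re\varphi_0(g)\le\varepsilon^2/2 .
\]

\smallskip
\noindent\textbf{Step 1.} For a word $w=(g_1,\dots,g_n)$ put $J_w(j)=\sum_kj(g_k)$ and $W_k=U_t(g_1)\cdots U_t(g_k)$. Then
\[
\ip{W_n\xi_0}{\xi_0}-1=\sum_{k=1}^n\ip{U_t(g_k)\xi_0-\xi_0}{W_{k-1}^*\xi_0},
\]
and $\|W_{k-1}^*\xi_0-\xi_0\|\le(k-1)\varepsilon$. Replacing $W_{k-1}^*\xi_0$ by $\xi_0$ in each term, we get
\[
|\ip{W_n\xi_0}{\xi_0}-1-iJ_w(j)|\le n^2\varepsilon^2/2 .
\]
By \eqref{eq:word} and $|t|\le\varepsilon^2$, it follows that
\begin{equation}\label{eq:first}
|\varphi_0(\bar w)-1-iJ_w(j)|\le\big(n^2/2+|\Phi(w)|\big)\varepsilon^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Consider the linear forms $J_w$ on $\R^S$ with $\bar w=e$. Their common kernel consists of the restrictions to $S$ of the homomorphisms $\Gamma\to\R$. Since $\R^S$ has finite dimension, finitely many of these forms already have the same common kernel, and the distance of a vector to the kernel is bounded by a constant times the largest of their absolute values. The choice of these forms does not depend on $t$. By \eqref{eq:first} each of them is $O(\varepsilon^2)$ at $j$. So there is a homomorphism $\theta:\Gamma\to\R$ with
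\[
\max_{g\in S}|j(g)-\theta(g)|\lesssim\varepsilon^2 .
\]

\smallskip
\noindent\textbf{Step 3.} Given $g\in\Gamma$, fix a word $w$ with $\bar w=g$. With constants depending on $w$, we have $J_w(j)=O(\varepsilon)$ and $\theta(g)=J_w(j)+O(\varepsilon^2)$. By \eqref{eq:first},
\[
e^{i\theta(g)}=1+iJ_w(j)+O(\varepsilon^2)=\varphi_0(g)+O(\varepsilon^2).
\]
The vector $\xi=e^{-i\theta}\xi_0$ satisfies $\ip{U_t(g)\xi}{\xi}=e^{-i\theta(g)}\varphi_0(g)$, and so has the required property.
\end{proof}

Without periodicity we have the following substitute.

\begin{lemma}\label{lem:scales}
Let $\Gamma$ have finite Assouad--Nagata dimension, and let $D(n)=O(n^s)$ with $s\ge1$. Let $0<t\le1$, and let $M$ be the integer with $2^M\le t^{-1/s}<2^{M+1}$. There is a correlation kernel $K$ such that
\[
|K(x,y)-e^{-ita(x,y)}|\lesssim t^{2/s}+t\sum_{k=0}^M2^{k(s-2)},\qquad d(x,y)\le r .
\]
\end{lemma}

\begin{proof}
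All estimates below are uniform over the pairs $(x,y)$ with $d(x,y)\le r$.

\smallskip
\noindent\textbf{Step 1.} For $0\le k\le M$ take a cover $(Y_{k,j})_j$ as in the definition of the dimension, with $n=2^k$. The vector $(\dist(x,\Gamma\setminus Y_{k,j}))_j\in\ell^2$ has norm at least $c_02^k$ and is $\sqrt{2m_0}$-Lipschitz in $x$. Normalize it to a unit vector $(\chi_{k,j}(x))_j$, and put $w_{k,j}(x,y)=\chi_{k,j}(x)\chi_{k,j}(y)\ge0$. Then
\begin{equation}\label{eq:w}
\sum_jw_{k,j}(x,y)=1-\frac12\sum_j(\chi_{k,j}(x)-\chi_{k,j}(y))^2=1+O(4^{-k}).
\end{equation}
Apply Lemma~\ref{lem:gauge} to a ball of radius $2^k+\lceil r\rceil$ centred in $Y_{k,j}$. Extend the resulting function $\psi_{k,j}$ by zero, and set
\[
a_{k,j}(x,y)=a(x,y)-\psi_{k,j}(y)+\psi_{k,j}(x),\qquad A_k=\sum_jw_{k,j}a_{k,j}.
\]
If $w_{k,j}(x,y)\ne0$, a geodesic $\gamma$ from $x$ to $y$ stays in that ball. Moreover $a(x,y)-a(\gamma)=O(1)$, because $B$ is bounded on triangles of diameter at most $r$. For such pairs, therefore,
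\begin{equation}\label{eq:akj}
|a_{k,j}(x,y)|\lesssim2^{k(s-1)} .
\end{equation}
In particular $|A_k|\lesssim2^{k(s-1)}$.

\smallskip
\noindent\textbf{Step 2.} Put $F=\sum_jw_{M,j}e^{ita_{M,j}}$. Then $e^{-ita}F$ is a sum of kernels of the form $f(x)\overline{f(y)}$ and equals $1$ on the diagonal, so it is a correlation kernel. By \eqref{eq:akj} the phases in $F$ are $O(2^{-M})$. Taylor's formula and \eqref{eq:w} give
\[
F=e^{itA_M}+O(4^{-M}).
\]

\smallskip
\noindent\textbf{Step 3.} We now cancel the phase $tA_M$. For $1\le k\le M$ let $p_k=t2^{ks}\le1$ and
\[
F_k=1-p_k+p_k\sum_{j,j'}w_{k-1,j'}\,w_{k,j}\exp\big(i2^{-ks}(a_{k-1,j'}-a_{k,j})\big).
\]
The potential $a$ drops out of the difference $a_{k-1,j'}-a_{k,j}$. Hence $F_k$ is a correlation kernel, for the same reason as in Step~2. Its phases are $O(2^{-k})$, and so
\[
F_k=1+it(A_{k-1}-A_k)+O(p_k4^{-k})=e^{it(A_{k-1}-A_k)}+O(p_k4^{-k}).
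\]
The second equality uses $t|A_{k-1}-A_k|\lesssim p_k2^{-k}$.

The product $K=e^{-ita}FF_1\cdots F_M$ is a correlation kernel. All its factors have modulus at most $1$, so the errors add and the phases telescope:
\[
e^{ita}K=e^{itA_0}+O\Big(4^{-M}+\sum_{k=1}^Mp_k4^{-k}\Big).
\]
Since $A_0=O(1)$ and $4^{-M}\le4t^{2/s}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amen}}
Let $t\neq0$, take $\xi$ from Lemma~\ref{lem:current}, and put $\varphi(g)=\ip{U_t(g)\xi}{\xi}$ and $\xi_x=e^{-ita(e,x)}U_t(x)\xi$. By \eqref{eq:proj} and \eqref{eq:ca}, the correlation kernel $K(x,y)=\ip{\xi_y}{\xi_x}$ satisfies
\[
K(x,xg)=e^{-ita(x,xg)}\varphi(g).
\]
Lemma~\ref{lem:comp} now gives, for all $H\in\cB_r$ and $\tau\in\R$,
\[
|\sigma_\pm(H_{\tau+t})-\sigma_\pm(H_\tau)|\lesssim|t|+\lambda(t).
\]
This is the upper bound in \eqref{eq:amen}. Amenability gives $\lambda(0)=0$, and $\Delta_0/\#S\in\cB_1$. Hence $\omega_r(\delta)\gtrsim\sup_{|t|\le\delta}\lambda(t)$. Together with Lemma~\ref{lem:lower} this proves \eqref{eq:amen}, and it also proves (i)$\Rightarrow$(ii).

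\smallskip
\noindent(ii)$\Rightarrow$(iii). Choose $t_n\downarrow0$ with $\lambda(t_n)=O(t_n)$. Let $\xi_n$ be given by Lemma~\ref{lem:current}, and let $\varphi_n(g)=\ip{U_{t_n}(g)\xi_n}{\xi_n}$. After passing to a subsequence, $(1-\varphi_n(g))/t_n$ converges to a number $\mu(g)$ for each $g$. Put
\[
b_n(g)=t_n^{-1/2}(U_{t_n}(g)\xi_n-\xi_n).
\]
By \eqref{eq:proj},
\begin{align}
\ip{b_n(h)}{b_n(g^{-1})}&=t_n^{-1}\big(e^{it_nc(g,h)}\varphi_n(gh)-\varphi_n(g)-\varphi_n(h)+1\big)\notag\\
&\longrightarrow ic(g,h)+\mu(g)+\mu(h)-\mu(gh).\label{eq:limit}
\end{align}
A pointwise limit of Gram matrices is a Gram matrix. So there are vectors $b(g)$, with dense span in a Hilbert space, such that $\ip{b(g)}{b(h)}=\lim_n\ip{b_n(g)}{b_n(h)}$. In particular $b(e)=0$. Again by \eqref{eq:proj},
\[
\|b_n(xg)-b_n(x)-U_{t_n}(x)b_n(g)\|\le t_n^{1/2}|c(x,g)| .
\]
Hence, for fixed $x$, the families $(b(xg)-b(x))_g$ and $(b(g))_g$ have the same Gram matrix, and $\pi(x)b(g)=b(xg)-b(x)$ defines a linear isometry. This formula gives $\pi(x)\pi(y)=\pi(xy)$ and $\pi(e)=I$, so $\pi$ is a unitary representation. The imaginary part of \eqref{eq:limit} is \eqref{eq:hilb} with $u=-\im\mu$.

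\smallskip
\noindent(iii)$\Rightarrow$(i). Put $\psi(x)=u(x)-a(e,x)$. From $b(x^{-1})=-\pi(x)^{-1}b(x)$, \eqref{eq:hilb} and \eqref{eq:ca} we obtain
\[
\im\ip{b(xg)}{b(x)}=-\im\ip{b(g)}{b(x^{-1})}=-a(x,xg)+u(g)+\psi(x)-\psi(xg).
\]
For $t>0$, Schur's product theorem shows that
\[
K(x,y)=\exp\Big(t\ip{b(y)}{b(x)}-\tfrac t2\|b(x)\|^2-\tfrac t2\|b(y)\|^2+it\psi(y)-it\psi(x)\Big)
\]
is a correlation kernel. By the preceding identity,
\[
K(x,xg)=e^{-ita(x,xg)}\exp\big(itu(g)-\tfrac t2\|b(g)\|^2\big),
\]
and Lemma~\ref{lem:comp} applies with $\eta=O(t)$. This implication does not use amenability. \qed

\subsection{Proof of Theorem~\ref{thm:poly}}
\textbf{Step 1.} Take $f$ from Theorem~\ref{thm:facts}(i), and $\psi$ from Lemma~\ref{lem:gauge} on the same ball. Extend $\psi$ by zero and put $\xi=e^{-it\psi}f$. For adjacent $x,y$,
\[
|e^{ita(x,y)}\xi(y)-\xi(x)|\le|f(y)-f(x)|+\frac{|t|D(3n)}n\,|f(y)| .
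\]
This also holds if one of the points lies outside the ball, since $f$ vanishes there. By \eqref{eq:form},
\begin{equation}\label{eq:lam}
\lambda(t)\lesssim n^{-2}\big(1+t^2D(3n)^2\big).
\end{equation}
If $R(\delta)\ge4$, choose $n=\lfloor(R(\delta)-1)/3\rfloor$. Then $\delta D(3n)\le1$, and so $\lambda(t)\lesssim R(\delta)^{-2}$ for $|t|\le\delta$. For $R(\delta)<4$ this bound is trivial. Theorem~\ref{thm:amen} and Lemma~\ref{lem:lower} now give \eqref{eq:poly}. The Lipschitz criterion follows because, for every $s>0$,
\begin{equation}\label{eq:DR}
R(\delta)\gtrsim\delta^{-1/s}\quad\Longleftrightarrow\quad D(n)=O(n^s).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Let $\Gamma$ have polynomial growth, and let $s$ be the degree. We show that $D(n)\asymp n^s$ for large $n$. Let $G\subset\widetilde\Gamma$ be generated by the elements $(0,g)$, $g\in S$, and put $Z=G\cap\R$. The product of the lifted letters of a word $w$ is $(\Phi(w),\bar w)$. Hence $Z\neq\{0\}$, and
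\[
D(n)=\max\{|z|:\ z\in Z,\ |z|_G\le n\},
\]
where $|z|$ is the absolute value in $\R$.

The group $G_0=G\cap\widetilde\Gamma_0$ is nilpotent, contains $Z$, and has finite index in $G$. So it is finitely generated, and its word length is comparable to that of $G$. Since $\widetilde\Gamma_0=\R\,G_0$ with $\R$ central, we have $G_0^{(k)}=\widetilde\Gamma_0^{(k)}$ for $k\ge2$. Thus $s$ is the largest integer with $Z\cap G_0^{(s)}\ne\{0\}$. As $|z|\lesssim|z|_Z$, Theorem~\ref{thm:facts}(ii) gives $D(n)\lesssim n^s$. The same theorem, applied to an infinite cyclic subgroup of $Z\cap G_0^{(s)}$, gives $D(n)\gtrsim n^s$. Therefore $R(\delta)\asymp\delta^{-1/s}$, which yields the formula for $\omega_r$ and the bound $\lambda(t)\lesssim|t|^{2/s}$.

\smallskip
\noindent\textbf{Step 3.} By \eqref{eq:form} and \eqref{eq:word}, every word $w$ of length at most $n$ with $\bar w=e$ satisfies
\[
|e^{it\Phi(w)}-1|\le n\sqrt{2\lambda(t)} .
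\]
For small $t\ne0$, Step~2 lets us choose $n\asymp|t|^{-1/s}$ with $1\lesssim|t|D(n)\le1$. A word with $|\Phi(w)|=D(n)$ then shows that $\lambda(t)\gtrsim|t|^{2/s}$. \qed

\subsection{Proof of Theorem~\ref{thm:nagata}}
If $D(n)=O(n^s)$, then $s\ge1$ and Lemma~\ref{lem:scales} applies. Its bound is $O(t^{2/s})$ for $s>2$, $O(t\log(2/t))$ for $s=2$, and $O(t)$ for $s<2$. Lemma~\ref{lem:comp} turns these into the same bounds for $\omega_r$. The converse in (i) follows from Lemma~\ref{lem:lower} and \eqref{eq:DR}. \qed

\subsection{Proof of Theorem~\ref{thm:gaps}}
Replacing $H$ by $H_{t'}$, we may assume $t'=0$. For $|E|\le\nu_r$, the operator $A=(H-E)^2$ is a bounded multiple of an element of $\cB_{2r}$. The $(x,z)$ entry of $(H_t-E)^2-A_t$ is
\[
e^{ita(x,z)}\sum_y\big(e^{itB(x,y,z)}-1\big)H(x,y)H(y,z),
\]
so this difference has norm $O(|t|)$. Now $\dist(E,\sigma(H_t))^2=\sigma_-((H_t-E)^2)$. It follows that
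\[
|\dist(E,\sigma(H_t))^2-\dist(E,\sigma(H))^2|\lesssim\delta+\omega_{2r}(\delta)\lesssim\omega_{2r}(\delta),
\]
where the last step is Lemma~\ref{lem:lower}. Lemma~\ref{lem:gap} completes the proof. \qed

\subsection{Two examples}\label{sec:ex}
Let $\Gamma=Y\rtimes\Z$, where $Y$ is abelian and $\Z$ acts by an automorphism $\tau$. If $\beta$ is a $\tau$-invariant alternating form on $Y$, then
\[
a((y,k),(y',k'))=\tfrac12\beta(y,y')
\]
has a periodic field.

First let $Y=\Z^2$, let $\tau\in SL_2(\Z)$ be hyperbolic, and let $\beta=\det$. A path of length $n$ from the identity has $Y$-coordinates of size $e^{O(n)}$, so $D(n)\le e^{O(n)}$. The commutator of $\tau^ke_1$ and $\tau^{-k}e_1$ gives a closed path of length $O(k)$. Its flux $\det(\tau^{2k}e_1,e_1)$ grows exponentially in $k$. Hence $R(\delta)\asymp\log(2/\delta)$, and Theorem~\ref{thm:poly} gives $\omega_r(\delta)\asymp(\log(2/\delta))^{-2}$.

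Next let $Y=\bigoplus_{\Z}\Z$ and let $\tau$ be the shift, so that $\Gamma=\Z\wr\Z$. Take
\[
\beta(y,y')=\sum_{j,k}\operatorname{sgn}(k-j)\,y_jy'_k .
\]
Since $|\beta(y,y')|\le\|y\|_1\|y'\|_1$, we have $D(n)=O(n^2)$. Suppose that the field were Hilbertian. By \eqref{eq:hilb},
\[
\beta(y,y')=c(y,y')-c(y',y)=\im\ip{b(y')}{b(-y)}-\im\ip{b(y)}{b(-y')} .
\]
By the mean ergodic theorem, $\bar b(y)=\lim_n b(ny)/n$ exists and $\bar b(-y)=-\bar b(y)$. The cocycle identity gives $\bar b(\tau y)=\pi(\tau)\bar b(y)$. Replacing $y,y'$ by $ny,ny'$ and dividing by $n^2$, we find $\beta(y,y')=2\im\ip{\bar b(y)}{\bar b(y')}$. With $\zeta=\bar b(e_0)$ this gives
\[
2\im\ip{\zeta}{\pi(\tau)^k\zeta}=1,\qquad k\ge1 .
\]
This is impossible, since the Ces\`aro means of $\ip{\zeta}{\pi(\tau)^k\zeta}$ have a real limit. By Theorem~\ref{thm:amen}, $\lambda(t)/t\to\infty$ as $t\downarrow0$, although the flux grows only quadratically.

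\section{Polynomial Phases}\label{sec:skew}

In this section constants depend on $m,\kappa$ and $v$. Let $T\xi(n)=\xi(n+1)$. We consider the self-adjoint operators
\begin{equation}\label{eq:AP}
A_P=\re\sum_{|l|\le2}f_l(P(\cdot))\,T^l,\qquad f_l\in C^\kappa(\R/\Z),
\end{equation}
and write $\mathcal E(\alpha)$ for the infimum of $\sigma_-(A_P)$ over all $P=\alpha n^m+\cdots$. The first-order error is now removed by centring the change of the phase.

\begin{lemma}\label{lem:skew}
For $|\delta|\le1$ we have $|\mathcal E(\alpha+\delta)-\mathcal E(\alpha)|\lesssim|\delta|^p\max_l\|f_l\|_{C^\kappa}$.
\end{lemma}

\begin{proof}
Assume that $\delta\ne0$ and $\max_l\|f_l\|_{C^\kappa}=1$. Let $N=\lfloor|\delta|^{-p/2}\rfloor$, and let $\chi$ be the unit vector in $\ell^2(\Z)$ proportional to $(N-|k|)_+$. Then $\|T\chi-\chi\|\lesssim1/N$. Put
\[
\varepsilon_k=\delta\Big(k^m-\sum_jj^m\chi(j)^2\Big).
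\]
Thus $\sum_k\chi(k)^2\varepsilon_k=0$, and on the support of $\chi$ we have $|\varepsilon_k|\le2|\delta|N^m\le2N^{-2/\kappa}$.

Given $P=\alpha n^m+\cdots$ and $j\in\Z$, set $P_j(n)=P(n)+\varepsilon_{n-j}$ and $\chi_j(n)=\chi(n-j)$. Each $P_j$ has the form $(\alpha+\delta)n^m+\cdots$, and $\sum_j\chi_j^2=1$. Hence
\begin{equation}\label{eq:avg}
\mathcal E(\alpha+\delta)\le\sum_j\chi_jA_{P_j}\chi_j=\re\sum_{|l|\le2}\tilde f_l(P(\cdot))\,T^l,
\end{equation}
where $\tilde f_l(x)=\sum_k\chi(k)\chi(k+l)f_l(x+\varepsilon_k)$. We split
\begin{align*}
\tilde f_l(x)-f_l(x)={}&-\tfrac12\|T^l\chi-\chi\|^2f_l(x)+\sum_k\chi(k)^2\big(f_l(x+\varepsilon_k)-f_l(x)\big)\\
&+\sum_k\chi(k)\big(\chi(k+l)-\chi(k)\big)\big(f_l(x+\varepsilon_k)-f_l(x)\big).
\end{align*}
The first term is $O(N^{-2})$. So is the second, because $|\varepsilon_k|^\kappa\lesssim N^{-2}$ and, for $\kappa>1$, the linear Taylor term sums to zero. In the third term the increments of $f_l$ are $O(|\varepsilon_k|^{\min\{\kappa,1\}})=O(1/N)$, so it is $O(N^{-2})$ by the Cauchy--Schwarz inequality. Thus \eqref{eq:avg} gives $\mathcal E(\alpha+\delta)\le\sigma_-(A_P)+O(N^{-2})$, and $N^{-2}\lesssim|\delta|^p$. Take the infimum over $P$, and then exchange $\alpha$ and $\alpha+\delta$.
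\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
The operators $\pm H_P$ and $(H_P-E)^2$ have the form \eqref{eq:AP}, with $C^\kappa$-norms that are bounded for $|E|\le2+\|v\|_\infty$. Lemma~\ref{lem:skew} therefore gives (i), and together with Lemma~\ref{lem:gap} it gives (ii).

Now let $v(x)=-|\sin\pi x|^\kappa$. Then $H_P\le2$, and $P=0$ shows that $\max\Sigma(0)=2$. The upper bound in \eqref{eq:sharp} is a case of (i). For the lower bound let $m!\,|\alpha|\le1/2$ and $\varepsilon^2>2-\max\Sigma(\alpha)$. It suffices to prove
\begin{equation}\label{eq:goal}
|\alpha|\lesssim\varepsilon^{m+2/\kappa}=\varepsilon^{2/p},
\end{equation}
and for this we may assume that $\varepsilon$ is small. There are $P=\alpha n^m+\cdots$ and a unit vector $\xi$ with
\[
\ip{(2-H_P)\xi}{\xi}=\|T\xi-\xi\|^2+\sum_n|\sin\pi P(n)|^\kappa|\xi(n)|^2\le\varepsilon^2 .
\]
Put
\[
\rho=(4(m+1)\varepsilon)^{2/\kappa},\qquad N=\Big\lfloor\frac1{4m(m+1)\varepsilon}\Big\rfloor,\qquad X=\{n:\dist(P(n),\Z)>\rho\}.
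\]
Then $\|1_X\xi\|\le1/(4(m+1))$. For $1\le k\le N$ and $0\le j\le m$ it follows that
\[
\|1_{X-jk}\,\xi\|\le\|1_X\xi\|+jk\varepsilon\le\frac1{2(m+1)} .
\]
So the $m+1$ sets $X-jk$ do not cover $\Z$, and some progression $n,n+k,\dots,n+mk$ avoids $X$. The $m$-th difference of $P$ along this progression is $m!\,\alpha k^m$. Hence the numbers $z_k=m!\,|\alpha|k^m$ satisfy
\[
\dist(z_k,\Z)\le2^m\rho,\qquad 1\le k\le N .
\]
Since $\varepsilon$ is small, $4^m\rho\le1/2$. If $k\le N$ and $z_k\le1/2$, then $z_k\le2^m\rho$, and so $z_{k+1}\le2^mz_k\le1/2$. Starting from $z_1\le1/2$, we arrive at $z_N\le2^m\rho$. Thus $|\alpha|\lesssim\rho N^{-m}$, which is \eqref{eq:goal}.
\end{proof}

\end{document}
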